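\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\CN}{C_{\mathrm N}}
\newcommand{\QN}{Q_{\mathrm N}}

\title{A short proof of local rigidity for the sharp Nash inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng and Lu recently showed that a relatively compact open set in a
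Riemannian manifold is flat whenever its total scalar curvature is
nonnegative and it supports the Nash inequality with the Euclidean constant.
We give a short proof that treats all dimensions $n\ge2$ together.
The Euclidean extremal is transplanted to small ellipsoids with its
distribution function unchanged, and the sign of the resulting curvature term
follows from Chebyshev's integral inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}

The inequality of Nash \cite{Nash} controls the $L^2$ norm of a function by
its $L^1$ norm and its Dirichlet energy. On $\R^n$ its best constant was found
by Carlen and Loss \cite{CL}. On a Riemannian manifold the best constant is
sensitive to curvature, and we normalize it as follows.

\begin{definition}
For a nonempty open subset $V$ of a Riemannian manifold $(M^n,g)$, put
\[
 \QN^g(u)=\frac{\|u\|_1^{4/n}\|\nabla u\|_2^2}{\|u\|_2^{2+4/n}},
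 \qquad
 \CN(V,g)=\inf_{0\ne u\in H^1_0(V)\cap L^1(V)}\QN^g(u),
\]
with norms taken in the volume measure $d\mu_g$. The constant of Euclidean
space is written $\CN(\R^n)$.
\end{definition}

Druet, Hebey, and Vaugon \cite{DHV} showed that the bound
$\CN(V,g)\ge\CN(\R^n)$ forces the scalar curvature $S$ to be nonpositive, and
that it forces flatness when $\Ric\ge0$. Cheng and Lu \cite{ChengLu} weakened
this Ricci hypothesis to an integral condition on $S$. Our purpose is to give
a simpler proof of their theorem.

\begin{theorem}[Cheng--Lu]\label{thm:main}
Let $V$ be a nonempty open set with compact closure in a smooth boundaryless
Riemannian manifold $(M,g)$ of dimension $n\ge2$. If
\begin{equation}\label{eq:hyp}
 \CN(V,g)\ge\CN(\R^n)\qquad\text{and}\qquad\int_VS\,d\mu_g\ge0,
\end{equation}
then the curvature tensor $\Rm$ vanishes at every point of $V$.
\end{theorem}

\subsection{Strategy of the proof}

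We keep the two-step scheme of \cite{ChengLS,ChengGN,ChengLu}, in which the
inequality is tested on functions concentrated at scale $\sqrt t$ around a
point $p$. The term of order $t$ gives $S\equiv0$. For radial test functions
the term of order $t^2$ is then a positive multiple of $8|\Ric|^2-3|\Rm|^2$,
which can have either sign when $n\ge4$. The difficulty is to cancel
$8|\Ric|^2$.

The idea of doing so by a perturbation in the direction of the Ricci tensor is
due to Cheng \cite{ChengLS}. For the Nash inequality, Cheng and Lu add a term
with a free radial amplitude and determine the best amplitude from a
variational problem. They verify the sign of the outcome by evaluating a list
of Bessel integrals and bounding the first Bessel zero from both sides.

We change the test function in two ways. First, we prescribe its level sets to
be the ellipsoids
\[
 \bigl\{\exp_p(\sqrt t\,e^{tA}y):|y|=r\bigr\},\qquad \tr A=0.
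\]
Second, we assign its values so that it is equimeasurable with the Euclidean
extremal $U$, up to scaling. The $L^1$ and $L^2$ norms then need no expansion,
and the expansion of the energy involves only three moments $I_0,I_2,I_4$ of
$(U')^2$. For the best $A$, the Ricci term has the required sign precisely when
\begin{equation}\label{eq:moment}
 (n+2)I_0I_4\le(n+4)I_2^2 .
\end{equation}
This follows from one integration by parts and Chebyshev's inequality. Thus we
solve no differential equation, evaluate no Bessel integral, and estimate no
Bessel zero. We do not need the Weyl decomposition or any distinction between
dimensions.

Each of these tools has been used before. Test functions with prescribed level
sets go back to P\'olya and Szeg\H o \cite{PS}. Small geodesic ellipsoids
whose eccentricity is proportional to the trace-free Ricci tensor were used by
Fall and Weth \cite{FW} for Steklov eigenvalues. Inequality \eqref{eq:moment}
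is an instance of a classical moment inequality for log-concave functions, see
Karlin, Proschan, and Barlow \cite{KPB}, and we include its proof.

\subsection{Organization of this paper}

The classical facts that we quote are all listed in Section~\ref{sec:prelim}.
The Nash quotient is expanded in Section~\ref{sec:expansion}. In
Section~\ref{sec:ricci} we choose $A$ and prove \eqref{eq:moment}, and
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{Preliminaries: The Euclidean extremal function and normal coordinates}
\label{sec:prelim}

On $\R^n$ we write $r=|y|$ and $\theta=y/|y|$. The ball $\{r<R\}$ is denoted
by $B_R$, and $\omega=|\mathbb S^{n-1}|$. A bar denotes the spherical mean,
\[
 \overline f(r)=\frac1\omega\int_{\mathbb S^{n-1}}f(r\theta)\,d\theta .
\]
For symmetric matrices $A,B$ with $\tr A=0$, and $\langle A,B\rangle=\tr(AB)$,
the standard second and fourth moments of the sphere give
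\begin{equation}\label{eq:means}
 \overline{A(\theta,\theta)}=0,\qquad
 \overline{A\theta\cdot B\theta}=\frac{\langle A,B\rangle}{n},\qquad
 \overline{A(\theta,\theta)B(\theta,\theta)}
 =\frac{2\langle A,B\rangle}{n(n+2)}.
\end{equation}

\subsection{The Euclidean extremal function}

Let $J_\beta$ be the Bessel function of the first kind, let $\nu=n/2-1$, and
let $\kappa_1<\kappa_2<\cdots$ be the positive zeros of $J_{\nu+1}$. By
\cite{CL}, the infimum $\CN(\R^n)$ is attained by the Lipschitz function
$U(|y|)$, where
\[
 U(r)=1-\frac{r^{-\nu}J_\nu(\kappa_1r)}{J_\nu(\kappa_1)}\quad(r\le1),
 \qquad U(r)=0\quad(r\ge1).
\]
We use two textbook identities \cite[\S3.2 and \S15.41]{Watson}:
\[
 \bigl(s^{-\nu}J_\nu(s)\bigr)'=-s^{-\nu}J_{\nu+1}(s),\qquad
 J_{\nu+1}(s)=\frac{(s/2)^{\nu+1}}{\Gamma(\nu+2)}
 \prod_{m\ge1}\Bigl(1-\frac{s^2}{\kappa_m^2}\Bigr).
\]
The product converges absolutely and locally uniformly. With
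$r_m=\kappa_m/\kappa_1$ and a constant $c\ne0$, they give
\begin{equation}\label{eq:product}
 U'(r)=c\,r\prod_{m\ge1}\Bigl(1-\frac{r^2}{r_m^2}\Bigr)
 \quad(0\le r\le1),\qquad 1=r_1<r_2<\cdots .
\end{equation}
The moments in \eqref{eq:moment} are the positive numbers
\[
 I_k=\int_0^1U'(r)^2\,r^{n-1+k}\,dr .
\]

\subsection{Normal coordinates}

Take normal coordinates $x$ centered at $p$, and let
$\Theta(x)=\sqrt{\det g_{ij}(x)}$. From now on curvature quantities in
expansions are evaluated at $p$. The Gauss lemma and the usual Taylor
expansions of the metric read
\begin{gather}
 \sum_jg^{ij}(x)x^j=x^i,\qquad g^{ij}(x)=\delta_{ij}+O(|x|^2),
 \label{eq:gauss}\\
 \Theta(x)=1-\tfrac16\Ric(x,x)+O(|x|^3),\qquad
 d\Theta_x=-\tfrac13\Ric(x,\cdot)+O(|x|^2).\label{eq:density}
\end{gather}
The geodesic sphere of radius $r$ has area $\omega r^{n-1}\overline\Theta(r)$,
and Gray's expansion \cite{Gray,GV} states that
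\begin{equation}\label{eq:gray}
 \overline\Theta(r)=1-\frac{S}{6n}\,r^2
 +\frac{8|\Ric|^2-3|\Rm|^2+5S^2-18\Delta S}{360\,n(n+2)}\,r^4+O(r^6).
\end{equation}

\section{Expansion formulas for the Nash quotient}\label{sec:expansion}

\subsection{Equimeasurable test functions}

We begin by transplanting $U$ to a ball with a nearly Euclidean metric $h$.
Write $\Theta_h=\sqrt{\det h_{ij}}$ and $|dr|_h^2=h^{ij}\theta^i\theta^j$.

\begin{lemma}\label{lem:transplant}
Let $h=h_\delta$, for small $\delta>0$, be smooth metrics on $B_2$. Suppose
that there are constants $a_2,a_4,b_0,b_2$ such that, uniformly in $0<r<2$ as
$\delta\to0$,
\[
 \overline{\Theta_h}=1+\delta(a_2r^2+a_4r^4)+o(\delta),\qquad
 \overline{(|dr|_h^2-1)\Theta_h}=\delta(b_0+b_2r^2)+o(\delta).
\]
Then there are nonzero Lipschitz functions $u=u_\delta$ with compact support
in $B_2$ such that
\[
 \frac{\QN^h(u)}{\CN(\R^n)}
 =1+\frac{\delta}{I_0}\Bigl[b_0I_0+\Bigl(b_2+\frac{6a_2}{n+2}\Bigr)I_2
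 +\frac{10a_4}{n+4}I_4\Bigr]+o(\delta).
\]
\end{lemma}

\begin{proof}
Let $\rho(r)$ be the radius of the Euclidean ball that has the same volume as
$(B_r,h)$. Thus
\[
 \rho^n=n\int_0^r\overline{\Theta_h}(s)\,s^{n-1}\,ds,\qquad
 \rho^{n-1}\,d\rho=\overline{\Theta_h}\,r^{n-1}\,dr .
\]
Uniformly in $r$, these two identities give
\begin{align*}
 \frac\rho r
 &=1+\delta\Bigl(\frac{a_2r^2}{n+2}+\frac{a_4r^4}{n+4}\Bigr)+o(\delta),\\
 \rho'=\Bigl(\frac r\rho\Bigr)^{n-1}\overline{\Theta_h}
 &=1+\delta\Bigl(\frac{3a_2r^2}{n+2}+\frac{5a_4r^4}{n+4}\Bigr)+o(\delta).
\end{align*}
Set $u(y)=U(\rho(|y|))$. For small $\delta$ this function is Lipschitz and
vanishes outside $B_{3/2}$. Changing variables from $r$ to $\rho$, we find for
every $q>0$ that
\[
 \int|u|^q\,d\mu_h=\omega\int_0^1|U(\rho)|^q\rho^{n-1}\,d\rho,\qquad
 \int|\nabla u|_h^2\,d\mu_h=\omega\int_0^1K\,U'(\rho)^2\rho^{n-1}\,d\rho,
\]
where
\[
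 K=(\rho')^2\,\frac{\overline{|dr|_h^2\,\Theta_h}}{\overline{\Theta_h}}
 =1+\delta\Bigl[b_0+\Bigl(b_2+\frac{6a_2}{n+2}\Bigr)r^2
 +\frac{10a_4}{n+4}r^4\Bigr]+o(\delta).
\]
So $u$ has the same $L^1$ and $L^2$ norms as the Euclidean extremal, and
$\QN^h(u)/\CN(\R^n)$ is the energy of $u$ divided by $\omega I_0$. Since
$r=\rho+O(\delta)$, we may replace $r$ by $\rho$ in the expansion of $K$, and
the lemma follows by integration.
\end{proof}

To apply the lemma, fix $p\in V$ and a trace-free symmetric matrix $A$. For
small $t>0$, the map $\Phi_t(y)=\exp_p(\sqrt t\,e^{tA}y)$ embeds $B_2$ in $V$.
Let $h=t^{-1}\Phi_t^*g$. As a matrix, $h(y)=e^{tA}g(x)e^{tA}$ with
$x=\sqrt t\,e^{tA}y$. Because $\det e^{tA}=1$, we have
\begin{equation}\label{eq:h}
 \Theta_h(y)=\Theta(x),\qquad
 |dr|_h^2=g^{ij}(x)\xi_i\xi_j,\quad\text{where }\xi=e^{-tA}\theta .
\end{equation}
If $u\ne0$ is Lipschitz with compact support in $B_2$, then
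$u\circ\Phi_t^{-1}$, extended by zero, belongs to $H^1_0(V)$. Multiplying a
metric by a constant does not change the Nash quotient, so
\begin{equation}\label{eq:lower}
 \QN^h(u)=\QN^g(u\circ\Phi_t^{-1})\ge\CN(V,g).
\end{equation}

\subsection{Vanishing of the scalar curvature}

The choice $A=0$ recovers the curvature restriction of \cite{DHV}.

\begin{proposition}\label{prop:scalar}
Under the hypotheses \eqref{eq:hyp}, the scalar curvature is identically zero
on $V$.
\end{proposition}

\begin{proof}
Take $A=0$. By \eqref{eq:h}, \eqref{eq:gauss} and \eqref{eq:gray}, we have
$|dr|_h=1$ and $\overline{\Theta_h}=1-\frac{S(p)}{6n}tr^2+O(t^2)$.
Lemma~\ref{lem:transplant} with $\delta=t$, together with \eqref{eq:lower},
yields
\[
 1\le1-\frac{I_2\,S(p)}{n(n+2)I_0}\,t+o(t).
\]
Hence $S(p)\le0$ for each $p\in V$. As $S$ is continuous and has nonnegative
integral over the open set $V$, it vanishes there.
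\end{proof}

\subsection{The order \texorpdfstring{$t^2$}{t2} expansion on ellipsoids}

\begin{proposition}\label{prop:second}
Assume that $S\equiv0$ near $p$. For each trace-free symmetric $A$, the
metrics $h=t^{-1}\Phi_t^*g$ admit nonzero Lipschitz functions $u=u_t$ with
compact support in $B_2$ such that
\begin{equation}\label{eq:second}
 \frac{\QN^h(u)}{\CN(\R^n)}
 =1+\frac{2t^2}{n(n+2)I_0}
 \Bigl[P(A)-\frac{I_4}{24(n+4)}|\Rm|^2\Bigr]+o(t^2),
\end{equation}
where
\begin{equation}\label{eq:P}
 P(A)=(n+2)I_0|A|^2-\frac23I_2\langle A,\Ric\rangle
 +\frac{I_4}{9(n+4)}|\Ric|^2 .
\end{equation}
\end{proposition}

\begin{proof}
We compute the two spherical means in Lemma~\ref{lem:transplant}, with
$\delta=t^2$. All error terms are uniform on $B_2\setminus\{0\}$.

First, $x=\sqrt t\,y+t^{3/2}Ay+O(t^{5/2})$. Integrating the expansion of
$d\Theta$ in \eqref{eq:density} along the segment from $\sqrt t\,y$ to $x$
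gives
\[
 \Theta_h(y)=\Theta(\sqrt t\,y)-\tfrac13t^2\Ric(y,Ay)+O(t^{5/2}).
\]
Now take means, using \eqref{eq:means}, \eqref{eq:gray} and
$S(p)=\Delta S(p)=0$. The first hypothesis of the lemma holds with
\[
 a_2=-\frac{\langle A,\Ric\rangle}{3n},\qquad
 a_4=\frac{8|\Ric|^2-3|\Rm|^2}{360\,n(n+2)} .
\]

Next, by \eqref{eq:gauss}, the symmetric matrix $E=(g^{ij}(x)-\delta_{ij})$ is
$O(t)$ and annihilates $x$. It therefore annihilates the parallel vector
$\eta=e^{tA}\theta$. Since $\xi-\eta=O(t)$, we get
$E(\xi,\xi)=E(\xi-\eta,\xi-\eta)=O(t^3)$. Hence \eqref{eq:h} and
\eqref{eq:density} give
\begin{align*}
 |dr|_h^2-1&=|e^{-tA}\theta|^2-1+O(t^3)
 =-2tA(\theta,\theta)+2t^2|A\theta|^2+O(t^3),\\
 \Theta_h&=1-\tfrac16tr^2\Ric(\theta,\theta)+O(t^{3/2}).
\end{align*}
The product of these two expressions is
\[
 -2tA(\theta,\theta)
 +t^2\Bigl(2|A\theta|^2+\tfrac13r^2A(\theta,\theta)\Ric(\theta,\theta)\Bigr)
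 +O(t^{5/2}).
\]
By \eqref{eq:means}, the second hypothesis of the lemma holds with
\[
 b_0=\frac{2|A|^2}{n},\qquad b_2=\frac{2\langle A,\Ric\rangle}{3n(n+2)} .
\]

The lemma now gives \eqref{eq:second}, because
\[
 b_2+\frac{6a_2}{n+2}=-\frac{4\langle A,\Ric\rangle}{3n(n+2)},\qquad
 \frac{10a_4}{n+4}
 =\frac{2}{n(n+2)(n+4)}\Bigl(\frac{|\Ric|^2}{9}-\frac{|\Rm|^2}{24}\Bigr).
 \qedhere
\]
\end{proof}

\section{Optimization of the Ricci coefficient}\label{sec:ricci}

\subsection{Reduction to a moment inequality}

When $S(p)=0$, the matrix
\[
 A_*=\frac{I_2}{3(n+2)I_0}\Ric
\]
is trace-free. It minimizes the quadratic polynomial \eqref{eq:P}, and
\begin{equation}\label{eq:min}
 P(A_*)=\frac19\Bigl(\frac{I_4}{n+4}-\frac{I_2^2}{(n+2)I_0}\Bigr)|\Ric|^2 .
\end{equation}

\subsection{The sign in every dimension}

\begin{lemma}\label{lem:moment}
For all $n\ge2$ we have $(n+2)I_0I_4\le(n+4)I_2^2$. Consequently
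$P(A_*)\le0$.
\end{lemma}

\begin{proof}
Let $\varphi(r)=(U'(r)/r)^2$, so that $I_k=\int_0^1\varphi\,r^{n+1+k}\,dr$.
By \eqref{eq:product}, $\varphi$ is smooth on $[0,1]$ and $\varphi(1)=0$.
Logarithmic differentiation on $[0,1)$ gives
\[
 \varphi'=-r\psi\varphi,\qquad \psi(r)=\sum_{m\ge1}\frac{4}{r_m^2-r^2},
\]
and $\psi$ is increasing because each summand is. Integrating by parts,
\[
 (n+2+k)I_k=-\int_0^1\varphi'\,r^{n+2+k}\,dr
 =\int_0^1\psi\varphi\,r^{n+3+k}\,dr .
\]
Define $s\in(0,1)$ by $s^2=I_4/I_2$. The factors $\psi(r)-\psi(s)$ and
$r^2-s^2$ have the same sign, so
\begin{align*}
 0&\le\int_0^1\bigl(\psi(r)-\psi(s)\bigr)(r^2-s^2)\,\varphi\,r^{n+3}\,dr\\
 &=(n+4)I_2-s^2(n+2)I_0-\psi(s)\bigl(I_4-s^2I_2\bigr)
 =(n+4)I_2-(n+2)\frac{I_0I_4}{I_2}.
\end{align*}
This is the first assertion, and the second follows from \eqref{eq:min}.
\end{proof}

\section{Proof of the rigidity theorem}\label{sec:proof}

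\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:scalar} gives $S\equiv0$ on $V$. Fix $p\in V$ and apply
Proposition~\ref{prop:second} with $A=A_*$. By \eqref{eq:hyp},
\eqref{eq:lower} and Lemma~\ref{lem:moment},
\[
 1\le\frac{\QN^h(u)}{\CN(\R^n)}
 \le1-\frac{I_4\,|\Rm(p)|^2}{12\,n(n+2)(n+4)I_0}\,t^2+o(t^2)
 \qquad(t\downarrow0).
\]
This is possible only if $\Rm(p)=0$.
\end{proof}

\end{document}
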